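\documentclass[a4paper, 12pt, notitlepage]{amsart}
\usepackage[colorlinks]{hyperref}
\usepackage{amssymb, amsfonts, amsthm, amsmath, mathrsfs}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Prob}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sT}{\mathscr{T}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Stabilizing sandpiles]{A density gap for stabilizing i.i.d.\ sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hough, Jerison and Levine asked whether there is an $\epsilon>0$ such that an i.i.d.\ abelian sandpile on $\zed^2$ of mean greater than $3-\epsilon$ stabilizes only if it is stable to begin with. This article gives a positive answer, on the square lattice and on every regular periodic tiling of dimension at least two. The proof uses square summable harmonic modulo 1 functions and a connected component analysis of integer prevectors. It is also shown that the threshold density of the Poisson sandpile on $\zed^2$ is at most $2.31$.
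\end{abstract}

\maketitle

\section{Introduction}
A basic problem concerning a conservative particle system on an infinite graph is to decide which initial distributions come to rest. In some systems the answer depends essentially on the density alone. This is so for the divisible sandpile \cite{LMPU16}, \cite{BP26}, which stabilizes whenever its density is below the capacity of a site. When the mass comes in whole grains there are further, arithmetic, conservation laws, and these can prevent stabilization although there is room for all of the mass.

The abelian sandpile model was introduced by Bak, Tang and Wiesenfeld \cite{BTW88} and developed by Dhar \cite{D90}, see \cite{J18} for a survey. Its stabilization from random infinite initial states is studied in \cite{MQ05}, \cite{FR05}, \cite{FMR09}, \cite{FLP10}, \cite{FLW10}, \cite{HJL19} and \cite{B21}. Recent work on $\zed^2$ treats finite additions to the stationary state \cite{B26} and to periodic states \cite{L26}. An i.i.d.\ sandpile on $\zed^2$ stabilizes if its mean is less than 2 and fails to stabilize if its mean is greater than 3. Each mean in $(2,3]$ admits both behaviors, since a sandpile with heights at most 3 has no toppling to do. Hough, Jerison and Levine \cite[Section 1.1]{HJL19} asked whether these trivial examples are the only stabilizing ones with mean close to 3. It is proved here that they are. The argument builds on the method by which Hough and Son \cite{HS21b} determined the spectral parameters of sandpile dynamics on tilings.

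\subsection{Precise statement of results}
As in \cite{HS21b}, a \emph{tiling} of dimension $d$ is a connected, locally finite graph $\sT$ in $\bR^d$ which is invariant under a lattice $\Lambda$ of rank $d$, with finitely many orbits of vertices. It is assumed that $0$ is a vertex and that $\sT$ is simple and regular of degree $k$. Examples are $\zed^d$ and the triangular, honeycomb, face centered cubic and D4 tilings. Set $m=k-1$ and
\[
\Delta u(x)=k\,u(x)-\sum_{y\sim x}u(y).
\]

A \emph{sandpile} is a function $\sigma:\sT\to\zed_{\geq 0}$. It is \emph{stable} if $\sigma\leq m$. A vertex of height greater than $m$ topples by passing one grain to each neighbor. Let all such vertices topple at each time step. The sandpile \emph{stabilizes} if each vertex topples finitely many times, and otherwise it \emph{explodes}. In an \emph{i.i.d.\ sandpile} the heights are independent copies of a random variable $X$, and by ergodicity stabilization has probability 0 or 1. Write $X'$ for an independent copy of $X$.

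The closest previous result is the following theorem of \cite{HJL19}.

\begin{theorem*}
There are constants $c_1,c_2>0$ such that a stabilizing i.i.d.\ sandpile on $\zed^2$ satisfies
\[
\E[X]\leq 3-\min\left(c_1,\;c_2\,\E\left[|X-X'|^{2/3}\right]\right).
\]
\end{theorem*}

This bound degenerates for two kinds of unstable laws. In the first, a fixed part of the mass is carried by rare tall piles, as when $X=N$ with probability $\rho/N$ and $X=0$ otherwise. In the second, $X=3$ with probability close to 1. The main result gives a gap which is uniform in the law.

\begin{theorem}\label{gap_theorem}
Let $\sT$ be a regular tiling of dimension $d\geq 2$. There is an $\epsilon=\epsilon(\sT)>0$ such that every i.i.d.\ sandpile on $\sT$ with
\[
\E[X]>m-\epsilon,\qquad \Prob(X>m)>0
\]
explodes almost surely.
\end{theorem}

The case $\sT=\zed^2$ answers the question of \cite{HJL19}. No moment condition is imposed. The restriction on the dimension is necessary, since on $\zed$ each i.i.d.\ sandpile of mean less than $m=1$ stabilizes \cite{FMR09}. The value of $\epsilon$ obtained is small, and the best value is not determined here.

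Theorem \ref{gap_theorem} is deduced from two results, one for each kind of degenerate law. The first raises the exponent $2/3$ to 1.

\begin{theorem}\label{concentration_theorem}
Let $\sT$ be a regular tiling of dimension $d\geq 2$. There is a $c=c(\sT)>0$ such that a stabilizing i.i.d.\ sandpile on $\sT$ satisfies
\[
\E[X]\leq m-c\,\E\left[|X-X'|\right].
\]
\end{theorem}

The second shows that sparse independent holes, of any depth, cannot absorb an avalanche.

\begin{theorem}\label{explosion_theorem}
Let $\sT$ be a regular tiling of dimension $d\geq 2$. There is a $C=C(\sT)$ such that, if $\eta$ is a stable sandpile with independent heights and $\Prob(\eta(x)<m)\leq p$ for all $x$, then
\[
\Prob\left(\eta+\delta_0\text{ explodes}\right)\geq 1-Cp.
\]
\end{theorem}

The order of the error is sharp, because nothing topples when $\eta(0)<m$. Fey, Levine and Peres \cite{FLP10} proved that random backgrounds on $\zed^d$ with heights $m-1$ and $m$ explode after a finite addition, by comparison with bootstrap percolation. Their argument shows that every vertex topples once, which is enough for explosion. When deeper holes are allowed, some vertices can topple only after their neighbors have toppled repeatedly, and the holes move in the process. The same article gives periodic backgrounds of density arbitrarily close to $m$ which absorb every finite addition, so the positions of the holes matter.

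The last result concerns the Poisson sandpile on $\zed^2$. Let $\zeta_c$ be the supremum of the means at which it stabilizes. The simulations of Fey, Levine and Wilson \cite{FLW10} indicate a threshold of about $2.125288$. It is known that $2\leq\zeta_c<3$, the upper bound being proved in \cite{HJL19} without a numerical value.

\begin{theorem}\label{poisson_theorem}
The Poisson sandpile on $\zed^2$ has threshold density $\zeta_c\leq 2.31$.
\end{theorem}

\subsection{Discussion of method}
A function $\xi$ is \emph{harmonic modulo 1} if its \emph{prevector} $\nu=\Delta\xi$ is integer valued. Pairing a sandpile with $\xi$ gives a quantity modulo 1 which is unchanged by toppling \cite{DRSV95}. In \cite{HJL19}, \cite{HS21a} and \cite{HS21b} the spectrum of sandpile dynamics is described by the functional
\begin{equation}\label{f_def}
f(\xi)=\sum_{x}\left(1-\cos 2\pi\xi_x\right)
\end{equation}
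on harmonic modulo 1 functions in $\ell^2$. The minimization in \cite{HS21b} rests on two observations. Integrality forces a definite local cost wherever the prevector is non-zero, and the costs of separated components add.

Theorem \ref{concentration_theorem} is proved by comparing the characteristic function of a toppling invariant before and after stabilization. This comparison is due to \cite{HJL19}, where $\xi$ is a third difference of the Green's function and lies in $\ell^1$. Here $\xi$ is a mixed second difference, the shape which minimizes $f$ on the square and triangular lattices. It is not summable, but it acts boundedly on stationary fields, and its slower decay gives $f(n\xi)\gg|n|$. Thus a tall pile is detected in proportion to its mass.

For Theorem \ref{explosion_theorem}, the two observations above are applied to prevectors $\Delta v$ in which $v$ is itself integer valued. These describe the possible displacements of the holes. Each place at which $v$ fails to be affine has a definite cost, and $v$ splits over the connected components of this set of places. It follows that each component must contain a positive proportion of the original holes. A Peierls estimate then shows that no displacement can assemble the holes into a barrier around the origin.

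Theorem \ref{poisson_theorem} uses all of the harmonic modulo 1 functions on a box at once. A sum over their prevectors shows that the stabilized sandpile has too much entropy to have a high density.

\section{Toppling and the Green's function on a tiling}
Identify $\Lambda$ with $\zed^d$, and also with the orbit of the vertex $0$. Write $|\lambda|$ for the sup norm. Let $F\ni 0$ be a set of representatives for $\sT/\Lambda$. The set $F+\lambda$ is called the \emph{cell} $\lambda$, and sets of cells are regarded as subsets of $\zed^d$. After replacing $\Lambda$ with $N\Lambda$ and merging cells, it may be assumed that adjacent vertices lie in cells at distance at most 1. Fix $\ell$ such that any two vertices in cells at distance at most 1 are joined by a path of length at most $\ell$.

Set $D_iw(x)=w(x+e_i)-w(x)$, $e(t)=e^{2\pi it}$ and $\langle w,w'\rangle=\sum_xw(x)w'(x)$. Implied constants depend only on $\sT$ and these choices.

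\subsection{The odometer}
Let $u^t(x)$ be the number of topplings at $x$ in the first $t$ steps, so that the state at time $t$ is $\sigma^t=\sigma-\Delta u^t$. If $\sigma$ stabilizes, then $u=\lim u^t$ is finite and $\sigma^\infty=\sigma-\Delta u$ is stable. Conversely, if $w:\sT\to\zed_{\geq0}$ satisfies $\sigma-\Delta w\leq m$, then $u^t\leq w$ by induction, since a vertex at which $u^t=w$ is stable at time $t$. This is the least action principle \cite{FLP10}. It implies that a sandpile which is dominated by a stabilizing sandpile stabilizes.

Given an i.i.d.\ sandpile $\sigma$, a \emph{field} is a uniformly bounded random function $\tau:\sT\to\bR$ which depends measurably on $\sigma$, in a way that commutes with translation by $\Lambda$. Define
\[
\langle\tau,\tau'\rangle_*=\sum_{x\in F}\E[\tau(x)\tau'(x)],\qquad \|\tau\|_*^2=\langle\tau,\tau\rangle_*.
\]
Translations preserve this inner product. The directed edges with tail in $F$ represent each orbit of directed edges once, as do those with head in $F$. Hence
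\begin{equation}\label{parts}
\langle\Delta\tau,\tau'\rangle_*=\frac12\sum_{x\in F}\sum_{y\sim x}\E\left[(\tau(x)-\tau(y))(\tau'(x)-\tau'(y))\right].
\end{equation}

The following lemma is a case of the conservation of density in \cite{FMR09}.

\begin{lemma}\label{conservation_lemma}
If an i.i.d.\ sandpile stabilizes and $\E[X]<\infty$, then
\[
\sum_{x\in F}\E[\sigma^\infty(x)]=|F|\,\E[X].
\]
In particular, $\E[X]\leq m$ and $\|\sigma^\infty-m\|_*^2\leq m|F|(m-\E[X])$.
\end{lemma}

\begin{proof}
Apply (\ref{parts}) with $\tau=u^t$ and $\tau'=1$ to obtain the identity with $\sigma^t$ in place of $\sigma^\infty$. A vertex does not gain height in a step at which it topples, so $0\leq\sigma^t(x)\leq\max(\sigma(x),m+k)$. The identity follows by dominated convergence. The remaining claims hold because $0\leq m-\sigma^\infty\leq m$.
\end{proof}

\subsection{Second differences}
The next estimate is needed both for fields and for finitely supported functions. In either setting write $\|\cdot\|$ for the norm, $(\cdot,\cdot)$ for the inner product and $\sE(w)=(\Delta w,w)$ for the Dirichlet energy.

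\begin{lemma}\label{hessian_lemma}
Let $w$ be a field, with norm $\|\cdot\|_*$, or a finitely supported function, with norm $\|\cdot\|_2$. For $1\leq i,j\leq d$,
\[
\|D_jD_iw\|^2\ll\sE(D_iw)\ll\|\Delta w\|^2.
\]
\end{lemma}

\begin{proof}
Join each $x$ to $x+e_j$ by a path of length at most $\ell$, chosen periodically. Cauchy-Schwarz along these paths gives $\|D_jw'\|^2\ll\sE(w')$ for any $w'$, which proves the first bound. The operator $D_i$ commutes with $\Delta$, and its adjoint satisfies $\|D_i^*w'\|=\|D_iw'\|$. Therefore
\[
\sE(D_iw)=(\Delta w,D_i^*D_iw)\leq\|\Delta w\|\,\|D_iD_iw\|\ll\|\Delta w\|\,\sE(D_iw)^{1/2},
\]
which proves the second.
\end{proof}

\subsection{A harmonic modulo 1 function and its multiples}
Let
\[
\nu^*=\delta_0-\delta_{e_1}-\delta_{e_2}+\delta_{e_1+e_2}.
\]
This prevector is supported on $\Lambda$, and its sum and first moment vanish. It therefore belongs to the class $C^2(\sT)$ of \cite{HS21a}. The Green's function estimates of that article, which are recalled in \cite[Section 2]{HS21b}, give the following.

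\begin{lemma}\label{green_lemma}
The convolution $\xi^*=g*\nu^*$ of $\nu^*$ with the Green's function of $\sT$ belongs to $\ell^2(\sT)$ and satisfies $\Delta\xi^*=\nu^*$. There is a constant $C_0$ such that $|\xi^*_\lambda|\leq C_0|\lambda|^{-d}$ for all non-zero $\lambda\in\Lambda$.
\end{lemma}

This rate of decay is attained on average, which gives linear growth of $f$ along the multiples of $\xi^*$.

\begin{lemma}\label{multiple_lemma}
For all $n\in\zed$, $f(n\xi^*)\gg|n|$.
\end{lemma}

\begin{proof}
Let $\mu$ be the law of simple random walk started from $0$, at the first positive time at which it is in $\Lambda$. The measure $\mu$ is symmetric by reversibility, has exponential tails because $\sT/\Lambda$ is finite, and has support which generates $\Lambda$ because $\sT$ is connected. Since $\xi^*$ is bounded and harmonic off $\Lambda$, optional stopping gives
\begin{equation}\label{trace}
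k(\xi^*-\mu*\xi^*)=\nu^*\qquad\text{on }\Lambda.
\end{equation}

Choose $a$ so that $P(z)=z_1z_2-az_1^2$ has mean zero under $\mu$. Then $\mu*P=P$ and $\langle\nu^*,P\rangle=1$. Let $\phi$ be a smooth function on $\bR^d$, equal to 1 for $|z|\leq2$ and to 0 for $|z|\geq3$. For $r\geq1$ set
\[
P_r(z)=P(z)\phi(z/r),\qquad\psi=P_r-\mu*P_r.
\]
The second derivatives of $P_r$ are bounded uniformly in $r$, so $\psi=O(1)$ by the symmetry of $\mu$. The exponential tails give $\psi(z)=O(e^{-cr})$ for $|z|\leq r$ and $\psi(z)=O(e^{-c|z|})$ for $|z|\geq4r$. Pairing (\ref{trace}) with $P_r$,
\[
1=k\sum_{\lambda\in\Lambda}\xi^*_\lambda\psi(\lambda)\ll\sum_{r<|\lambda|<4r}|\xi^*_\lambda|+e^{-c'r}.
\]
By Cauchy-Schwarz, for all large $r$,
\begin{equation}\label{tail}
\sum_{|\lambda|>r}(\xi^*_\lambda)^2\gg r^{-d}.
\end{equation}

For large $|n|$ take $r=(2C_0|n|)^{1/d}$, so that $|n\xi^*_\lambda|\leq\frac12$ when $|\lambda|>r$. Since
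\begin{equation}\label{cosine}
1-\cos2\pi t\geq8t^2,\qquad|t|\leq\tfrac12,
\end{equation}
it follows that $f(n\xi^*)\gg n^2r^{-d}\gg|n|$. Finitely many $n\neq0$ remain. For these $f(n\xi^*)>0$, since $\xi^*$ tends to zero and, by (\ref{tail}), has infinite support.
\end{proof}

\section{Toppling invariants and concentration of the heights}
This section proves Theorem \ref{concentration_theorem}. The series $\langle\xi^*,\sigma\rangle$ does not converge absolutely, so $\xi^*$ is first regularized. For $s>0$ the operator $(\Delta+s)^{-1}$ is given by a geometric series in the adjacency operator. Its kernel is symmetric and periodic, with summable rows. Define
\[
\xi^s=(\Delta+s)^{-1}\nu^*\in\ell^1(\sT).
\]
Then $\xi^s=\xi^*-s(\Delta+s)^{-1}\xi^*$. As $\Delta$ is non-negative and injective on $\ell^2(\sT)$, the spectral theorem shows that $\xi^s\to\xi^*$ in $\ell^2$ as $s\to0$.

The pairing of $\xi^s$ with a field is bounded uniformly in $s$.

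\begin{lemma}\label{bounded_lemma}
For each field $\tau$ and $s>0$, $\E\left[\langle\xi^s,\tau\rangle^2\right]\ll\|\tau\|_*^2$.
\end{lemma}

\begin{proof}
The function $w=(\Delta+s)^{-1}\tau$ is a field, and
\[
\langle\xi^s,\tau\rangle=\langle\nu^*,w\rangle=D_1D_2w(0).
\]
By Lemma \ref{hessian_lemma} the second moment is $O(\|\Delta w\|_*^2)$. Since $\langle\Delta w,w\rangle_*\geq0$, one has $\|\Delta w\|_*\leq\|\Delta w+sw\|_*=\|\tau\|_*$.
\end{proof}

The density of a stabilizing sandpile may now be bounded in terms of $f$.

\begin{lemma}\label{invariant_lemma}
If an i.i.d.\ sandpile stabilizes and $X$ is bounded, then
\[
1-\exp\left(-\tfrac12\E\left[f\left((X-X')\xi^*\right)\right]\right)\ll m-\E[X].
\]
The implied constant does not depend on the bound for $X$.
\end{lemma}

\begin{proof}
Both $\sigma^t$ and $u^t$ are fields. Using $\sigma=\sigma^t+\Delta u^t$ and $\Delta\xi^s=\nu^*-s\xi^s$,
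\[
\langle\xi^s,\sigma-m\rangle=\langle\xi^s,\sigma^t-m-su^t\rangle+\langle\nu^*,u^t\rangle.
\]
The last term is an integer. Thus $\cos2\pi y\geq1-2\pi^2y^2$ and Lemma \ref{bounded_lemma} give
\[
\left|\E\left[e(\langle\xi^s,\sigma-m\rangle)\right]\right|\geq1-C\|\sigma^t-m-su^t\|_*^2.
\]
Let $\chi(y)=\E[e(yX)]$. By independence, the left side is at most $\prod_{x\in W}|\chi(\xi^s_x)|$ for any finite $W\subset\sT$. Let $s\to0$, then $t\to\infty$, and then $W\uparrow\sT$. Bounded convergence and Lemma \ref{conservation_lemma} give
\[
\prod_{x\in\sT}|\chi(\xi^*_x)|\geq1-Cm|F|(m-\E[X]).
\]
Finally,
\[
|\chi(y)|^2=\E[\cos2\pi(X-X')y]\leq\exp\left(-\E[1-\cos2\pi(X-X')y]\right).
\]
Take the product over $y=\xi^*_x$ to complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{concentration_theorem}]
Suppose first that $X$ is bounded. By Lemmas \ref{multiple_lemma} and \ref{invariant_lemma},
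\[
1-\exp\left(-c\,\E[|X-X'|]\right)\ll m-\E[X].
\]
Since $\E[|X-X'|]\leq2\E[X]\leq2m$, the left side is $\gg\E[|X-X'|]$, as required. In general $\min(\sigma,N)$ stabilizes for each $N$. Apply the bounded case and let $N\to\infty$, using monotone convergence and Fatou's lemma.
\end{proof}

\section{Connected component analysis and explosion}
In this section the possible displacements of the holes of a stable sandpile are controlled, and Theorems \ref{explosion_theorem} and \ref{gap_theorem} are proved.

\subsection{The singular set of an integer valued function}
Let $\sA$ be the group of functions $a:\sT\to\zed$ such that $\Delta a=0$ and each $D_ia$ is constant. These play the role of affine functions. An element of $\sA$ is determined by its values on the cells $\lambda,\lambda+e_1,\ldots,\lambda+e_d$, for any $\lambda$.

Let $B_\lambda$ be the union of the cells at distance at most 2 from $\lambda$. Say that $v:\sT\to\zed$ is \emph{flat} at $\lambda$ if it agrees on $B_\lambda$ with an element of $\sA$. In this case $\Delta v=0$ on the cell $\lambda$. The \emph{singular set} $K(v)\subset\zed^d$ consists of the cells at which $v$ is not flat.

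Integrality gives each singular cell a definite cost.

\begin{lemma}\label{l2_lemma}
If $v:\sT\to\zed$ is finitely supported, then $|K(v)|\ll\|\Delta v\|_2^2$.
\end{lemma}

\begin{proof}
Suppose that $\Delta v=0$ on the cell $\lambda$ and that each $D_iv$ has a constant value $p_i$ on $B_\lambda$. For $x$ in the cell $\lambda$ and $z\in\zed^d$, set $a(x+z)=v(x)+\sum_ip_iz_i$. Then $a=v$ on $B_\lambda$. The function $\Delta a$ is periodic and vanishes on the cell $\lambda$, so $a\in\sA$ and $v$ is flat at $\lambda$.

Hence if $\lambda\in K(v)$, then either $|\Delta v|\geq1$ at a vertex of the cell, or some $D_iv$ changes by at least 1 across an edge at bounded distance from the cell. Each edge is used by $O(1)$ cells, so
\[
|K(v)|\ll\|\Delta v\|_2^2+\sum_{i=1}^d\sE(D_iv).
\]
Now apply Lemma \ref{hessian_lemma}.
\end{proof}

The prevectors which arise below can have large entries, so the square of the $\ell^2$ norm has to be replaced with the $\ell^1$ norm. This is an estimate of weak type $(1,1)$. The proof follows the plan of Calder\'on and Zygmund \cite{CZ52}, with the decomposition performed by toppling.

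\begin{lemma}\label{l1_lemma}
There is a constant $C_1\geq 1$ such that $|K(v)|\leq C_1\|\Delta v\|_1$ for each finitely supported $v:\sT\to\zed$.
\end{lemma}

\begin{proof}
First consider a sandpile with $M<\infty$ grains, toppled one unstable vertex at a time. Apply the edge count of \cite{BLS91}. If an endpoint of an edge has toppled, then the last grain to cross the edge arrived at a vertex which has not toppled since. Thus at most $M$ edges meet the toppled set, and at most $2M$ vertices ever topple. A neighbor of a vertex which topples infinitely often does so as well. As $\sT$ is infinite and connected, the process terminates.

Write $\nu=\Delta v=\nu^+-\nu^-$. Let $u_+$ and $u_-$ count the topplings which stabilize the sandpiles $\nu^+$ and $\nu^-$, and set $v'=v-u_++u_-$. Then
\[
\Delta v'=(\nu^+-\Delta u_+)-(\nu^--\Delta u_-)
\]
is a difference of two stable sandpiles of combined mass $\|\nu\|_1$. Hence $\|\Delta v'\|_2^2\leq m\|\nu\|_1$, and $|K(v')|\ll\|\nu\|_1$ by Lemma \ref{l2_lemma}. The functions $v$ and $v'$ differ at no more than $2\|\nu\|_1$ vertices, each of which lies in $5^d$ of the sets $B_\lambda$. The claim follows.
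\end{proof}

Call a set of cells \emph{$r$-connected} if any two of its cells are joined within the set by steps of length at most $r$. The next lemma shows that the 1-connected components of the singular set can be treated separately. Note that it uses $d\geq2$.

\begin{lemma}\label{splitting_lemma}
Let $v:\sT\to\zed$ be finitely supported and let $K_1$ be a 1-connected component of $K(v)$. There is a finitely supported $v_1:\sT\to\zed$ with $K(v_1)=K_1$, such that $\Delta v_1=\Delta v$ on the cells of $K_1$ and $\Delta v_1=0$ elsewhere.
\end{lemma}

\begin{proof}
Define $v^\lambda$ on $B_\lambda$ to be $v$ if $\lambda\in K_1$, and $0$ otherwise. Let $\lambda,\lambda'$ be nearest neighbors in $\zed^d$. If exactly one of them is in $K_1$, then $v$ is flat at the other. In every case, therefore, there is an $a_{\lambda\lambda'}\in\sA$ with
\[
v^\lambda-v^{\lambda'}=a_{\lambda\lambda'}\qquad\text{on }B_\lambda\cap B_{\lambda'}.
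\]
It is unique, so $a_{\lambda'\lambda}=-a_{\lambda\lambda'}$.

The sum of these elements around a unit square of $\zed^d$ vanishes on the intersection of the four sets $B_\lambda$. This intersection contains a cube of $4^d$ cells, so the sum is zero in $\sA$. Hence there are $a_\lambda\in\sA$ with $a_{\lambda\lambda'}=a_\lambda-a_{\lambda'}$. The complement of a box containing $K_1$ is connected, since $d\geq2$, and so $a_\lambda$ does not depend on $\lambda$ there. Normalize this common element to be 0.

The functions $v^\lambda-a_\lambda$ agree on the overlaps of nearest neighbors. For each vertex $x$ the set $\{\lambda:x\in B_\lambda\}$ is a box, so they are the restrictions of a single function $v_1$, which is integer valued and finitely supported. On $B_\lambda$ it equals $v-a_\lambda$ if $\lambda\in K_1$, and $-a_\lambda$ otherwise. This gives the stated properties.
\end{proof}

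\subsection{Heavy clusters}
Fix a stable sandpile $\eta$. A cell is \emph{deficient} if $\eta<m$ at one of its vertices. A function $v:\sT\to\zed$ is \emph{admissible} if it is finitely supported and $\eta+\Delta v\leq m$.

The range of connectivity to be used is supplied by the following lemma. It is a form of a result of Babson and Benjamini \cite{BB99}, and the proof is that of Tim\'ar \cite{T07}.

\begin{lemma}\label{cut_lemma}
There is a constant $R\geq1$ with the following property. Let the vertices of $\sT$ be partitioned into two non-empty connected sets $U$ and $U'$. Then the cells containing a vertex of $U$ adjacent to $U'$ form an $R$-connected set.
\end{lemma}

\begin{proof}
Choose, periodically, a path from each vertex to the point of $\Lambda$ in its cell, and a path from each $\lambda$ to each $\lambda+e_i$. Modulo 2 and modulo cycles of bounded length, any cycle of $\sT$ is then the image of a cycle of $\zed^d$, which is a sum of unit squares. Thus, for some $R$, every cycle of $\sT$ is a sum modulo 2 of cycles of length at most $R$.

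Let $\Pi$ be the set of edges from $U$ to $U'$. If the claim fails, then $\Pi$ is divided into non-empty sets $\Pi_1,\Pi_2$ such that no cycle of length at most $R$ meets both. Each cycle meets $\Pi$ an even number of times. Hence the short cycles, and therefore all cycles, meet $\Pi_1$ an even number of times. But since $U$ and $U'$ are connected, some cycle uses exactly one edge of $\Pi_1$ and one edge of $\Pi_2$.
\end{proof}

Set $\kappa=(2C_1m|F|)^{-1}$. A \emph{heavy cluster} is a finite, non-empty, $R$-connected set $P$ of cells, at least $\kappa|P|$ of which are deficient. This notion depends on $\eta$ alone. The next lemma confines the displaced holes to heavy clusters, for all admissible functions at once.

\begin{lemma}\label{heavy_lemma}
Let $v$ be admissible. Let $S$ be a finite, non-empty, $R$-connected set of cells, each of which contains a vertex at which $\eta+\Delta v<m$. Then $S$ is contained in a heavy cluster.
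\end{lemma}

\begin{proof}
Let $K_1$ be a 1-connected component of $K(v)$ and let $v_1$ be given by Lemma \ref{splitting_lemma}. The prevector $\Delta v_1$ has sum zero, and is at most $m-\eta$ on the cells of $K_1$. By Lemma \ref{l1_lemma},
\[
|K_1|\leq C_1\|\Delta v_1\|_1=2C_1\left\|(\Delta v_1)^+\right\|_1\leq2C_1\sum_{\lambda\in K_1}\sum_{x\in F+\lambda}(m-\eta(x)).
\]
The inner sum is at most $m|F|$, and vanishes unless $\lambda$ is deficient. Hence $K_1$ is a heavy cluster.

On a cell of $S\setminus K(v)$ one has $\Delta v=0$. Such a cell is deficient, and is a heavy cluster by itself. Let $P$ be the union of these cells and of the components of $K(v)$ which meet $S$. Then $P$ contains $S$, is $R$-connected, and is a disjoint union of heavy clusters. So it is a heavy cluster.
\end{proof}

Let $L=R+\ell$. Say that $\eta$ is \emph{unobstructed} if, for every heavy cluster $P$, each $\lambda\in P$ satisfies $|\lambda|>L|P|$. A Peierls estimate shows that this is typical.

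\begin{lemma}\label{peierls_lemma}
Under the hypotheses of Theorem \ref{explosion_theorem}, $\eta$ is unobstructed with probability $1-O(p)$.
\end{lemma}

\begin{proof}
Cells are deficient independently, each with probability at most $|F|p$. By traversing a spanning tree, at most $(2R+1)^{2dn}$ sets of $n$ cells are $R$-connected and contain a given cell. Thus the probability of failure is at most
\[
\sum_{n\geq1}(2Ln+1)^d(2R+1)^{2dn}2^n(|F|p)^{\lceil\kappa n\rceil}\leq\sum_{j\geq1}(C_2p)^j
\]
for a constant $C_2$, on grouping the terms by $j=\lceil\kappa n\rceil$. This is at most $2C_2p$ when $C_2p\leq\frac12$. Otherwise the bound $2C_2p$ is trivial.
\end{proof}

\subsection{Proof of Theorems \ref{explosion_theorem} and \ref{gap_theorem}}
The remaining step is deterministic, and proceeds by induction on the level sets of the odometer.

\begin{lemma}\label{level_lemma}
If the stable sandpile $\eta$ is unobstructed, then $\eta+\delta_0$ explodes.
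\end{lemma}

\begin{proof}
Suppose instead that there is a $u:\sT\to\zed_{\geq0}$ with
\begin{equation}\label{supersolution}
\eta+\delta_0-\Delta u\leq m.
\end{equation}
Let $Z_j=\{x:u(x)\leq j\}$. It will be shown for each $j\geq-1$ that $0\notin Z_j$ and that the connected components of $Z_j$ in $\sT$ are finite. Taking $j=u(0)$ then gives a contradiction. The set $Z_{-1}$ is empty. Let $j\geq0$ and assume the claim for $j-1$. Define
\[
v_j=(j-u)^+,\qquad\eta_j=\eta+\Delta v_j,
\]
and let $S_j$ be the set of cells which contain a vertex with $\eta_j<m$.

\emph{Step 1. Each finite, non-empty, $R$-connected $S\subset S_j$ lies in a heavy cluster.}
The support of $v_j$ is $Z_{j-1}$. Let $v$ equal $v_j$ on those components of $Z_{j-1}$ which contain or are adjacent to a vertex in a cell of $S$, and let $v=0$ elsewhere. By the inductive hypothesis $v$ is finitely supported. If $v(x)=0$, then $\Delta v(x)\leq0$. If $v(x)>0$, then, since $v_j\geq j-u$ with equality at $x$,
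\[
\Delta v(x)=\Delta v_j(x)\leq-\Delta u(x)\leq m-\eta(x).
\]
Thus $v$ is admissible. As $\Delta v=\Delta v_j$ on the cells of $S$, Lemma \ref{heavy_lemma} applies.

Because $\eta$ is unobstructed, it follows that the cell $0$ is not in $S_j$. It follows also that $S_j$ has no infinite $R$-connected subset, since a cell of such a subset would lie in arbitrarily large heavy clusters.

\emph{Step 2. The vertex $0$ is not in $Z_j$.}
Let $w=u+v_j=\max(u,j)$. Then (\ref{supersolution}) reads $\eta_j+\delta_0-\Delta w\leq m$. The function $w$ equals $j$ on $Z_j$ and is at least $j+1$ elsewhere. Hence, for $x\in Z_j$,
\begin{equation}\label{boundary_holes}
\eta_j(x)\leq m-\delta_0(x)-\#\{y\sim x:y\notin Z_j\}.
\end{equation}
Since the cell $0$ is not in $S_j$, this proves that $0\notin Z_j$.

\emph{Step 3. Each component $A$ of $Z_j$ is finite.}
Let $U'$ be the component of $\sT\setminus A$ which contains $0$, and let $U=\sT\setminus U'$. The set $U$ is connected, since each of the other components of $\sT\setminus A$ is adjacent to $A$. An edge from $U$ to $U'$ runs from a vertex of $A$ to a vertex outside $Z_j$. Let $S$ be the set of cells containing the endpoints in $A$ of these edges. Then $S\subset S_j$ by (\ref{boundary_holes}), and $S$ is $R$-connected by Lemma \ref{cut_lemma}. By Step 1 it is finite and lies in a heavy cluster $P$.

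Fix $\lambda_0\in P$, so that $P$ lies within distance $R|P|$ of $\lambda_0$. Let $W$ be the union of the cells at distance greater than $L|P|$ from $\lambda_0$. Since $\eta$ is unobstructed, $0\in W$. The cells of $W$ form a connected subset of $\zed^d$. Joining consecutive cells by paths of length at most $\ell$ shows that any two vertices of $W$ are connected by a path which avoids the cells of $P$. Such a path does not pass between $U$ and $U'$. Hence $W\subset U'$, and $A$ is contained in the finite set $\sT\setminus W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explosion_theorem}]
Combine Lemmas \ref{peierls_lemma} and \ref{level_lemma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap_theorem}]
Let $c$ and $C$ be the constants of Theorems \ref{concentration_theorem} and \ref{explosion_theorem}. Choose $\epsilon>0$ so that $p=(1+c^{-1})\epsilon$ satisfies $Cp<1$. Suppose that $\sigma$ satisfies the hypotheses and stabilizes with positive probability, hence almost surely. By Theorem \ref{concentration_theorem}, $m-\epsilon<\E[X]\leq m$ and $\E[|X-X'|]\leq\epsilon/c$. By Jensen's inequality,
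\[
\Prob(X\neq m)\leq\E[|X-m|]\leq\E[|X-X'|]+m-\E[X]\leq p.
\]

Condition on the event $\sigma(0)>m$, which has positive probability, and let $\eta=\min(\sigma,m)$. Under the conditional law $\eta$ is stable and has independent heights, with $\Prob(\eta(x)<m)\leq p$ for all $x$. Also $\sigma\geq\eta+\delta_0$. By Theorem \ref{explosion_theorem}, $\sigma$ explodes with conditional probability at least $1-Cp>0$, which is a contradiction.
\end{proof}

\section{The Poisson sandpile on the $\zed^2$ tiling}
This section proves Theorem \ref{poisson_theorem}. Let $\sigma$ be the Poisson sandpile of mean $\rho$. Let $V=\{1,\ldots,n\}^2$ and let $\Delta_V$ be the submatrix of $\Delta$ indexed by $V$. Denote by $\sigma_V$ the stabilization of $\sigma|_V$ with open boundary condition, so that grains which leave $V$ are lost. Write $H$ for Shannon entropy, with natural logarithm, and set
\begin{align*}
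\theta(a)&=\sum_{j\in\zed}e^{-aj^2},\\
h&=\int_{(\bR/\zed)^2}\log\left(4-2\cos2\pi t_1-2\cos2\pi t_2\right)dt=\frac{4G}{\pi}=1.16624\ldots,
\end{align*}
where $G$ is Catalan's constant. The eigenvalues of $\Delta_V$ are $4-2\cos\frac{\pi i}{n+1}-2\cos\frac{\pi j}{n+1}$ for $1\leq i,j\leq n$, which gives the classical asymptotic
\begin{equation}\label{determinant}
\log\det\Delta_V=(h+o(1))|V|.
\end{equation}

A high density limits the entropy of $\sigma_V$.

\begin{lemma}\label{entropy_upper}
If $\sigma$ stabilizes on $\zed^2$, then as $n\to\infty$,
\[
H(\sigma_V)\leq\left(\log\tfrac{15}{8}+(3-\rho)\log2+o(1)\right)|V|.
\]
\end{lemma}

\begin{proof}
By least action, the toppling numbers in a finite box increase with the box and are bounded by the odometer $u$ on $\zed^2$. As the box exhausts $\zed^2$ their limit stabilizes $\sigma$, so it equals $u$. By translation invariance, $\Prob(\sigma_V(x)\neq\sigma^\infty(x))$ therefore tends to zero uniformly as the distance from $x$ to the complement of $V$ grows. By Lemma \ref{conservation_lemma}, the average of $\E[\sigma_V(x)]$ over $x\in V$ tends to $\rho$.

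If $Y$ takes values in $\{0,1,2,3\}$, then comparison with the law $\frac{8}{15}2^{y-3}$ gives $H(Y)\leq\log\frac{15}{8}+(3-\E[Y])\log2$. Sum this over the vertices of $V$ and use the subadditivity of entropy.
\end{proof}

The toppling invariants give a bound in the other direction. Gaussian sums over the dual Laplacian lattice were applied to sandpiles in \cite{JLP19}. Their estimation by orthogonalization is standard in the theory of lattices, see \cite{GPV08}.

\begin{lemma}\label{entropy_lower}
For each $\rho>0$, as $n\to\infty$,
\[
H(\sigma_V)\geq\left(h-\log\theta\left(16\rho e^{-2h}\right)-o(1)\right)|V|.
\]
\end{lemma}

\begin{proof}
The class of $\sigma|_V$ in $\sG=\zed^V/\Delta_V\zed^V$ is determined by $\sigma_V$. Let $q$ be its law. By Jensen's inequality,
\[
H(\sigma_V)\geq H(q)\geq-\log\sum_{z\in\sG}q(z)^2.
\]
The characters of $\sG$ are indexed by the harmonic modulo 1 functions $\xi\in\Delta_V^{-1}\zed^V/\zed^V$. For Poisson heights, $|\hat q(\xi)|=e^{-\rho f(\xi)}$, with the sum in (\ref{f_def}) taken over $V$. Choose representatives with $\|\xi\|_\infty\leq\frac12$ and index them by their prevectors. By Parseval and (\ref{cosine}),
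\begin{equation}\label{collision}
\sum_{z\in\sG}q(z)^2\leq\frac{1}{\det\Delta_V}\sum_{\nu\in\zed^V}\exp\left(-16\rho\|\Delta_V^{-1}\nu\|_2^2\right).
\end{equation}

Order $V$ lexicographically. The Gram-Schmidt process gives orthogonal vectors $\Delta_V\delta_x-\sum_{y<x}\alpha_{xy}\Delta_V\delta_y$, of lengths $b_x\leq\sqrt{20}$. Since $\langle\Delta_V^{-1}\nu,\Delta_V\delta_x\rangle=\nu_x$,
\[
\|\Delta_V^{-1}\nu\|_2^2=\sum_{x\in V}b_x^{-2}\Big(\nu_x-\sum_{y<x}\alpha_{xy}\nu_y\Big)^2.
\]
By Poisson summation, $\sum_je^{-a(j-t)^2}\leq\theta(a)$ for all real $t$. Summing over the coordinates of $\nu$ from last to first, the sum on the right of (\ref{collision}) is at most
\begin{equation}\label{theta_product}
\prod_{x\in V}\theta\left(16\rho b_x^{-2}\right).
\end{equation}

The lengths $b_x$ are estimated by the theorem of Helson and Lowdenslager \cite{HL58}. It states that, for integrable $\omega\geq0$ on $(\bR/\zed)^2$,
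\[
\inf_{\alpha}\int\Big|1-\sum_{y<0}\alpha_ye(y\cdot t)\Big|^2\omega(t)\,dt=\exp\int\log\omega(t)\,dt,
\]
the infimum being over finite sums. Take $\omega=(4-2\cos2\pi t_1-2\cos2\pi t_2)^2$. For each $b>e^h$ this yields a finite combination $\Delta\delta_0-\sum_{y<0}\alpha_y\Delta\delta_y$ of $\ell^2$ norm at most $b$, in which the coefficients may be taken real. Translating it shows that $b_x\leq b$ for all but $O_b(n)$ of the vertices $x\in V$. As $\theta$ is decreasing, the logarithm of (\ref{theta_product}) is at most $|V|\log\theta(16\rho b^{-2})+O_{b,\rho}(n)$. Combine this with (\ref{determinant}) and let $b\downarrow e^h$.
\end{proof}

The two bounds are incompatible at $\rho=2.31$.

\begin{proof}[Proof of Theorem \ref{poisson_theorem}]
Let $\rho=2.31$. Since $e^{2h}<10.31$, one has $16\rho e^{-2h}>3.58$. Also $e^{-3.58}<0.0279$, so that $\theta(3.58)<1.056$ and $\log\theta(3.58)<0.055$. By Lemma \ref{entropy_lower}, $H(\sigma_V)>1.111|V|$ for all large $n$. On the other hand,
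\[
\log\tfrac{15}{8}+0.69\log2<0.6287+0.4783=1.107.
\]
By Lemma \ref{entropy_upper}, the sandpile does not stabilize. A Poisson sandpile of larger mean can be coupled to dominate this one, so $\zeta_c\leq2.31$.
\end{proof}

\end{document}
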